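\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\nit}{\noindent}
\newcommand{\eps}{\epsilon}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{{\Large\bf A short proof of the flame speed bound\\
for the viscous G-equation in cellular flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The viscous G-equation is a level set model of a flame front carried by a fluid and
smoothed by a diffusivity $d>0$. Its effective Hamiltonian $\bar H(P,A,d)$ gives the
large time front speed in the direction $P$ at flow amplitude $A$. For the cellular flow,
Liu, Xin and Yu proved that $\bar H=O(\sqrt{\log A})$ at each fixed $d$, and later that
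$\bar H$ is bounded in $A$. We give a short, self-contained proof of the estimate
$$
|P|\leq \bar H(P,A,d)\leq C\,(1+d^{-2})\,|P| \quad \text{for all $A>0$, $d>0$},
$$
with an absolute constant $C$. It contains both results. The nonlinearity is handled by
one integration over level sets, and the remaining linear problem by a barrier and three
integrations by parts. No compactness argument or boundary layer theorem is used.
\end{abstract}

\nit {\bf Key Words}: viscous G-equation, cellular flow, front speed, uniform bound,
isoperimetric inequality, weighted energy estimate.

\medskip

\nit {\bf AMS Subject Classification:} 35B27, 35B45, 70H20, 76M50.

\section{Introduction}

In the G-equation model of premixed combustion \cite{Pet00}, a flame is a level set of a
function $G(x,t)$. It is transported by the fluid and advances into the fuel at the laminar
speed, which we normalize to one. With a diffusivity $d>0$ and a velocity field $AV$, the
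model reads
$$
G_t-d\Delta G+AV(x)\cdot DG+|DG|=0 .
$$
Suppose that $V$ is smooth, periodic, incompressible and of mean zero. A front starting from
$G(x,0)=P\cdot x$ has a large time speed $\bar H(P,A,d)$. This is the unique constant for
which the cell problem
\begin{equation}\label{cell}
-d\Delta w+|P+Dw|+AV(x)\cdot (P+Dw)=\bar H(P,A,d)
\end{equation}
has a solution $w\in C^2(\TT)$, where $\TT=\mathbb{R}^2/\mathbb{Z}^2$. We are concerned
with the size of $\bar H$ for the cellular flow
\begin{equation}\label{flow}
V=\nabla^{\perp}H=(-H_{x_2},H_{x_1}),\qquad H=\sin 2\pi x_1\,\sin 2\pi x_2 .
\end{equation}

Without diffusion, the speed in this flow is of order $A/\log A$, see \cite{XY}.
Nolen, Xin and Yu \cite{NXY} found that a large diffusivity lowers it to
$O(\sqrt{\log A})$. Liu, Xin and Yu \cite[Theorem 2.1]{LXY10} removed the restriction on
$d$: for unit vectors $P$,
\begin{equation}\label{rootlog}
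\bar H(P,A,d)\leq C(d)\sqrt{\log A}\quad \text{for all $d>0$, $A\geq 2$}.
\end{equation}
Their proof has two parts. The first bounds $\bar H$ by $\|DT\|_{L^1}$, where $T$ solves a
linear advection-diffusion equation. It takes seven lemmas. The normalized solutions are
shown to converge along a subsequence as $A\to+\infty$, the limit is shown to solve an ODE
in each cell, and a loss of gradient mass is derived by contradiction and combined with an
$L^\infty$ estimate adapted from \cite{NR}. The second part bounds $\|DT\|_{L^1}$ by means
of a boundary layer theorem of Novikov, Papanicolaou and Ryzhik \cite[Theorem 4.2]{NPR}.
In the journal version \cite{LXY11}, the right side of (\ref{rootlog}) is improved to
$C(d)$, again by way of the linear equation. Boundedness in $A$ is therefore due to those
authors. (Our description of the proof follows the preprint \cite{LXY10}. For the method of
\cite{LXY11} we rely on the survey \cite[Section 3.3]{XYR}.)

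We keep their idea of comparing with $T$, and replace both parts of the proof.
In section 2, we state the main theorem and prove directly that
$\bar H\leq C(1+d^{-2})\|DT\|_{L^1}$. The argument works at fixed $A$ and does not use the
cellular structure. It is an instance of Talenti's level set method \cite{T}. See \cite{B}
for that method in the presence of first order terms, and \cite{INRZ} for its use with
incompressible drifts. Section 3 contains the conclusions.

Section 4 is an appendix with a complete proof that $\|DT\|_{L^1}\leq C|P|$. It starts from
the classical $L^2$ bound on $DT$ \cite{C,FP,He}, which we reprove in a few lines. Testing
the equation with a multiple of $V\cdot DT$ to control the oscillation on streamlines is
also a known device, see \cite{He,NPR} and \cite[Lemma 2.2]{LXY10}. Two choices keep the
proof short. Our multiplier is built on $V\cdot DT/|V|^2$, the tangential derivative in the
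boundary layer coordinates of Childress \cite{C}, and this makes the square of the normal
derivative drop out exactly. In addition, our energy weight is a little larger than $H^2$
near the saddle points, which removes the logarithm.

Besides basic linear elliptic theory, the proof uses only Sard's theorem, the coarea formula
and the isoperimetric inequality on $\TT$. The last says that a set $E\subset\TT$ with $C^1$
boundary and area $|E|\leq 1/2$ satisfies
\begin{equation}\label{iso}
|E|^{1/2}\leq C\,\mathrm{length}(\partial E).
\end{equation}
Throughout, $C$ and $c$ denote positive absolute constants.

\section{Uniform Upper Bound in Cellular Flows}

Our main result is the following.

\begin{theo}\label{main}
Let $V$ be the cellular flow (\ref{flow}). For all $P\in\mathbb{R}^2$, $A>0$ and $d>0$,
$$
|P|\leq \bar H(P,A,d)\leq C\,(1+d^{-2})\,|P| .
$$
In particular, (\ref{rootlog}) holds.
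\end{theo}

In \cite[Section 2]{LXY10} the cell problem is written with $+d\Delta w$. The two forms have
the same $\bar H$, as one sees on replacing $w(x)$ by $-w(\frac12-x_1,-x_2)$.

If $P=0$, then $w=0$ solves (\ref{cell}) with $\bar H=0$, so let $P\neq 0$. Write
$\lambda=\bar H(P,A,d)$ and $G=P\cdot x+w$. Since $V$ is incompressible with mean zero, the
integral of (\ref{cell}) over $\TT$ gives the lower bound
\begin{equation}\label{lower}
\lambda=\int_{\TT}|DG|\,dx\geq \Big|\int_{\TT}DG\,dx\Big|=|P| .
\end{equation}
By the same properties of $V$ and the Fredholm alternative, there is a unique smooth $T$ with
\begin{equation}\label{Teq}
-d\Delta T+AV\cdot DT=0,\qquad T-P\cdot x\ \text{ periodic with mean zero}.
\end{equation}
The next lemma disposes of the nonlinearity.

\begin{lem}\label{reduce}
$\lambda\leq C\,(1+d^{-2})\,\|DT\|_{L^1(\TT)}$.
\end{lem}

\nit {\bf Proof}: Put $\beta=\|DT\|_{L^1(\TT)}>0$. The function $S=T-G$ belongs to $C^2(\TT)$
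and solves
\begin{equation}\label{Seq}
-d\Delta S+AV\cdot DS+\lambda=|DG| .
\end{equation}
Define
$$
\mu(t)=|\{S>t\}|,\qquad \ell(t)=\mathrm{length}\,\{S=t\},\qquad
F(t)=\beta+\int_{\{S>t\}}|DS|\,dx .
$$
By Sard's theorem, almost every $t$ is a regular value of $S$. By the coarea formula, $F$ is
absolutely continuous, and for almost every $t$ we have $-F'=\ell$ and
$-\mu'=\int_{\{S=t\}}|DS|^{-1}ds$.

Integrate (\ref{Seq}) over $\{S>t\}$ for a regular value $t$. The flow term contributes
nothing, because $V\cdot DS=\mathrm{div}\,((S-t)V)$. Since $|DG|\leq |DT|+|DS|$, we get
\begin{equation}\label{level}
d\int_{\{S=t\}}|DS|\,ds+\lambda\,\mu(t)\leq F(t).
\end{equation}
Both terms on the left are nonnegative. The bound on the first term and the Cauchy-Schwarz
inequality give $\ell^2\leq -\mu' F/d$.

Let $m=\min\{d^2,1/2\}$ and $t_0=\inf\{t:\mu(t)\leq m\}$. On $(t_0,\max S)$ we have
$0<\mu\leq m$. So by (\ref{iso}), almost everywhere on this interval,
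$$
-\frac{F'}{F}=\frac{\ell}{F}\leq \frac{-\mu'}{d\,\ell}\leq -\frac{C}{d}\,(\sqrt{\mu})' .
$$
We integrate, using that $\sqrt\mu$ is nonincreasing and $F(\max S)=\beta$, and find
$$
F(t_0)\leq \beta\, e^{C\sqrt m/d}\leq e^{C}\beta .
$$
For regular values $t<t_0$, the bound on the second term in (\ref{level}) gives
$\lambda m\leq F(t)$. Letting $t\uparrow t_0$ yields $\lambda\leq e^C\beta/m$.
\qed

\nit {\bf Proof of Theorem \ref{main}}: The lower bound is (\ref{lower}). The upper bound
follows from Lemma \ref{reduce} and the estimate $\|DT\|_{L^1(\TT)}\leq C|P|$, which is
Lemma \ref{L1} below.
\qed

\section{Conclusions}

The front speed of the viscous G-equation in the cellular flow is at most $C(1+d^{-2})$,
whatever the flow amplitude. The passage from the nonlinear cell problem to the linear one
rests on incompressibility alone, so Lemma \ref{reduce} holds with the same constant for every
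smooth incompressible flow of mean zero on $\TT$. The geometry of the cells enters only in
the linear estimate. We make no claim that the power of $d$ is optimal.

\section{Appendix: $L^1$ bound of $|DT|$}

\begin{lem}\label{L1}
For the flow (\ref{flow}), the solution of (\ref{Teq}) satisfies
$\|DT\|_{L^1(\TT)}\leq C|P|$.
\end{lem}

The function $T$ is linear in $P$, and the flow is invariant under a quarter turn about the
center of a cell. So we may take $P=e_1$. Set
$$
\eps=d/A,\qquad (x,y)=2\pi(x_1,x_2),\qquad u=2\pi T-\pi/2 .
$$
From now on, derivatives are taken in $(x,y)$, and
$$
H=\sin x\sin y,\qquad V=\nabla^\perp H=(-\sin x\cos y,\ \cos x\sin y),\qquad Q=(0,\pi)^2 .
$$
Then $u-x+\pi/2$ is $2\pi$-periodic with mean zero, and
\begin{equation}\label{ueq}
-\eps\Delta u+V\cdot Du=0 .
\end{equation}
By uniqueness, $u$ inherits the symmetries of the flow:
\begin{equation}\label{sym}
u(x,y)=u(x,-y)=-\pi-u(-x,y)=-u(\pi-x,\pi-y).
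\end{equation}
Thus $u=-\pi/2$ on $\{x=0\}$, $u=\pi/2$ on $\{x=\pi\}$, and $u_y=0$ on $\{y=0\}$ and
$\{y=\pi\}$. The maximum principle on the cylinder
$[0,\pi]\times(\mathbb{R}/2\pi\mathbb{Z})$ gives $|u|\leq\pi/2$ there. Also,
$\|DT\|_{L^1(\TT)}=\pi^{-2}\int_Q|Du|$, so our goal is $\int_Q|Du|\leq C$.

We need two facts about the flow in $Q$. Let $\sigma=\sin x+\sin y$, which is comparable to
the distance to the nearest corner. The quantity $q=\sin^2x+\sin^2y$ lies between $2H$ and
$1+H^2$. Moreover $|V|^2=q-2H^2$ and $\sigma^2(1-H)-|V|^2=H(2-q)$. Hence
\begin{equation}\label{speed}
2H(1-H)\leq |V|^2\leq \min\{2,\sigma^2\}\,(1-H).
\end{equation}
Next, for $0<h<1$, let $\Gamma_h$ be the closed streamline $\{H=h\}\cap Q$, and let
$d\tau=ds/|V|$ be the travel time along it. The coarea formula reads $dx\,dy=d\tau\,dh$. On
$\Gamma_h$, the variable $z=\cos x$ satisfies $|dz|=\sin x\,\sqrt{1-h^2-z^2}\,d\tau$ and
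sweeps the interval $z^2\leq 1-h^2$ twice. So $\oint_{\Gamma_h}\sin x\,d\tau=2\pi$, and by
symmetry
\begin{equation}\label{time}
\oint_{\Gamma_h}\sigma\,d\tau=4\pi .
\end{equation}

The first estimate is the classical energy bound.

\begin{lem}\label{energy}
$$
\int_Q|Du|^2\leq C\,(1+\eps^{-1/2}).
$$
\end{lem}

\nit {\bf Proof}: Let $\psi(x)=-\pi/2+k\int_0^x e^{-r^2/(2\eps)}dr$, with $k$ chosen so that
$\psi(\pi)=\pi/2$. Then $0<k\leq C(1+\eps^{-1/2})$, and on the cylinder
$$
-\eps\Delta\psi+V\cdot D\psi=(x-\sin x\cos y)\,\psi'\geq 0 .
$$
By comparison $u\leq\psi$, and so $u_x(0,y)\leq k$. Multiply (\ref{ueq}) by $u-\pi/2$ and
integrate over $Q$. As $V$ is tangent to $\partial Q$, the flow term vanishes, and
$\int_Q|Du|^2=\pi\int_0^\pi u_x(0,y)\,dy\leq\pi^2k$.
\qed

The second shows that $u$ varies little along streamlines.

\begin{lem}\label{tangent}
Let $f=\sigma^{-1}\,V\cdot Du$. Then
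$$
\int_Q H^2f^2\leq 4\eps^2\int_Q|Du|^2 .
$$
\end{lem}

\nit {\bf Proof}: Away from the center of $Q$, write $Du=a\,DH+b\,V$. Then
$$
V\cdot Du=b\,|V|^2,\qquad |Du|^2=(a^2+b^2)|V|^2 .
$$
The field $\nabla^\perp u=aV-b\,DH$ has zero divergence, and $\Delta H=-2H$. Therefore
$DH\cdot Db=V\cdot Da+2Hb$. With $\chi=H^2(1-H)$, it follows that
\begin{equation}\label{identity}
Du\cdot D(\chi b)=\kappa\,ab+\tfrac12\,V\cdot D\big(\chi\,(a^2+b^2)\big),
\end{equation}
where $\kappa=(2H-3H^2)|V|^2+2H^3(1-H)$. By (\ref{speed}), we have
$H|V|^2\leq 2H(1-H)\leq |V|^2$. Using this in the last term of $\kappa$ gives
$$
0\leq\kappa\leq 2H(1-H)|V|^2 .
$$

Multiply (\ref{ueq}) by $\chi b$ and integrate by parts over $Q\cap\{\eta<H<1-\eta\}$. The
last term of (\ref{identity}) integrates to zero, since the region is bounded by streamlines.
These have length at most $4\pi$, by (\ref{time}) and $|V|\leq\sigma$. On them,
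(\ref{speed}) gives $|\chi b|\leq\chi|Du|/|V|\leq\sqrt\eta\,\max_{\bar Q}|Du|$. So the
boundary terms vanish as $\eta\to0$, and
$$
K:=\int_Q\chi\,b^2|V|^2=-\eps\int_Q\kappa\,ab
\leq 2\eps\,K^{1/2}\Big(\int_Q a^2|V|^2\Big)^{1/2}.
$$
Hence $K\leq4\eps^2\int_Q|Du|^2$. Finally,
$H^2f^2=H^2\sigma^{-2}b^2|V|^4\leq\chi\,b^2|V|^2$ by (\ref{speed}).
\qed

The third confines the energy to a thin layer along $\partial Q$.

\begin{lem}\label{weighted}
Let $\rho=\sigma^{-1/4}H$. If $\eps\leq1$, then
$$
\int_Q\rho^2|Du|^2\leq C\sqrt\eps .
$$
\end{lem}

\nit {\bf Proof}: By the last symmetry in (\ref{sym}), $u$ has a zero on each $\Gamma_h$.
Along $\Gamma_h$ we have $du/d\tau=\sigma f$. So (\ref{time}) and $\sigma\leq 2$ give
$$
\max_{\Gamma_h}u^2\leq\Big(\oint_{\Gamma_h}\sigma|f|\,d\tau\Big)^2
\leq 8\pi\oint_{\Gamma_h}f^2\,d\tau .
$$
Multiply by $h^2\sigma$ and integrate in $\tau$ and $h$. By (\ref{time}) and Lemmas
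\ref{energy} and \ref{tangent},
\begin{equation}\label{small1}
\int_Q\sigma H^2u^2\leq 32\pi^2\int_QH^2f^2\leq C\eps^{3/2}.
\end{equation}
Using (\ref{small1}) where $H\geq\sqrt\eps$, and $|u|\leq\pi/2$ with (\ref{time}) where
$H<\sqrt\eps$, we also obtain
\begin{equation}\label{small2}
\int_Q\sigma u^2\leq C\sqrt\eps .
\end{equation}

Since $|DH|\leq\sigma$ and $H\leq\sigma^2$, the function $\rho$ vanishes on $\partial Q$ and
satisfies $|D\rho|^2\leq C\sigma^{3/2}\leq C\sigma$. Multiply (\ref{ueq}) by $\rho^2u$,
integrate by parts, and absorb the cross term by Cauchy's inequality. The result is
$$
\int_Q\rho^2|Du|^2\leq 4\int_Qu^2|D\rho|^2
+\frac2\eps\int_Q\big(\sigma^{1/2}H|u|\big)\big(H|f|\big).
$$
The first term is at most $C\sqrt\eps$ by (\ref{small2}). So is the second, by the
Cauchy-Schwarz inequality and (\ref{small1}).
\qed

\nit {\bf Proof of Lemma \ref{L1}}: For $\eps\geq1$, Lemma \ref{energy} already gives
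$\int_Q|Du|\leq C$. For $\eps<1$, Lemmas \ref{energy} and \ref{weighted} give
$$
\Big(\int_Q|Du|\Big)^2\leq\int_Q(\rho^2+\eps)|Du|^2\ \int_Q\frac1{\rho^2+\eps}
\leq C\sqrt\eps\int_Q\frac1{\rho^2+\eps}.
$$
The function $\rho$ has the eight symmetries of the square, and $\rho\geq c\,x^{3/4}y$ on the
triangle $0<y<x<\pi/2$. Therefore
$$
\int_Q\frac1{\rho^2+\eps}
\leq 8\int_0^{\pi/2}\!\!\int_0^\infty\frac{dy\,dx}{c^2x^{3/2}y^2+\eps}
=\frac{4\pi}{c\sqrt\eps}\int_0^{\pi/2}\frac{dx}{x^{3/4}}\leq\frac C{\sqrt\eps},
$$
and again $\int_Q|Du|\leq C$.
\qed

\begin{rmk}
(Origin of the logarithm) The integral $\int_Q(H^2+\eps)^{-1}$ is of order
$\eps^{-1/2}\log(1/\eps)$ as $\eps\to0$, because of the corners. So the last step, carried
out with $H$ in place of $\rho$, gives exactly the rate $\sqrt{\log A}$ of (\ref{rootlog}).
\end{rmk}

\end{document}
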